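\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Lorentzian projections of totally unimodular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'esz\'aros and Setiabrata proved that two projections of the integer point transform of a flow polytope have Lorentzian normalizations, and asked which polytopes and projections behave in this way. We answer their question for totally unimodular systems. A projection gives Lorentzian polynomials for all right-hand sides and all bounds if and only if it sends every circuit to zero or to a root $e_i-e_j$. In that case it gives volume polynomials, even with log-concave weights. We also show that lattice point counts of totally unimodular polytopes need not be log-concave under general convex combinations of right-hand sides, answering a question of Leake and Mohammadi Yekta. For flows on planar graphs we prove that they are.
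\end{abstract}

\maketitle

\section{Introduction}

The Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} are a multivariate counterpart of log-concave sequences. Their supports are M-convex sets, that is, the sets of lattice points of integral generalized permutahedra. M\'esz\'aros and Setiabrata \cite{MS} proposed to look for Lorentzian polynomials among the projections of other polytopes.

\medskip

For a polytope $P\subset\R^E$ and an integer matrix $\pi\colon\Z^E\to\Z^n$, the \textbf{projected integer point transform} is
\[
\sigma_P^\pi(\x)=\sum_{y\in P\cap\Z^E}\x^{\pi y}.
\]
The \textbf{normalization} $N$ is the linear operator with $N(\x^\alpha)=\x^\alpha/\alpha!$. If negative exponents occur, we first multiply by a monomial; the choice of monomial will not matter.

The main theorem of \cite{MS} concerns the flow polytope $P$ of an acyclic graph with a unique sink. It states that $N(\sigma_P^\pi)$ is Lorentzian when $\pi$ records the flow entering the sink, either edge by edge or vertex by vertex. It led to the following problem.

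\begin{question}[{\cite[Question 1.1]{MS}}]\label{q}
For which pairs $(P,\pi)$ is $N(\sigma_P^\pi)$ Lorentzian?
\end{question}

Graphs are by now well understood. Their generating functions are products of bivariate factors, so closure under products \cite[Corollary 3.8]{BH} applies. This was used for contingency tables by Br\"and\'en, Leake and Pak \cite{BLP}, and for Kostant partition functions by Khare, Matherne and St.~Dizier \cite{KMS} and by Leake and Mohammadi Yekta \cite{LMYa}. The closure theorems of Grund, Huh, Micha\l ek, S\"uss and Wang \cite{GHMSW} strengthen the conclusion for graphs from Lorentzian to volume polynomials. For general totally unimodular matrices the Lorentzian property fails. There Leake and Mohammadi Yekta \cite{LMYb} established a weaker property, by proving that lattice point counts are log-concave along every line.

\medskip

We determine exactly which projections of a totally unimodular system are Lorentzian. Let $A$ be a totally unimodular matrix with column set $E$, and consider the polytopes
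\begin{equation}\label{eq:P}
P=\{y\in\R^E\colon Ay=b,\ l\le y\le u\},\qquad b,l,u\text{ integral}.
\end{equation}
A \textbf{circuit} of $A$ is a primitive integer vector of minimal support in $\ker A$; its entries are $0,\pm1$. We call $\pi$ a \textbf{root projection} if it sends every circuit to $0$ or to a vector $e_i-e_j$.

\begin{main}[short form]
The following are equivalent:
\begin{enumerate}
\item $\pi$ is a root projection;
\item $\sigma_P^\pi$ has M-convex support for every polytope \eqref{eq:P};
\item $N(\sigma_P^\pi)$ is Lorentzian for every polytope \eqref{eq:P}.
\end{enumerate}
If they hold, then $N(\sigma_P^\pi)$ is a volume polynomial, also when the coordinates carry log-concave weights.
\end{main}

Thus the only obstruction is the one visible on supports. The theorem contains the result of \cite{MS} (Example~\ref{ex:flow}), and it applies to systems that do not come from flows (Example~\ref{ex:poset}). One has to consider the whole family \eqref{eq:P}, since for a single polytope (2) does not imply (3) (Example~\ref{ex:cross}). The coefficients also satisfy inequalities that fail for general volume polynomials (Corollary~\ref{cor:rhombus}).

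It is natural to hope that the fiber counts are log-concave under all convex combinations. Barvinok \cite{Bar} asked this for contingency tables, and Leake and Mohammadi Yekta \cite[Question 1.6]{LMYb} asked it for unimodular matrices. The second question has a negative answer (Theorem~\ref{thm:counter}). The first has a positive answer for planar supports (Theorem~\ref{thm:planar}). We do not settle Barvinok's question for nonplanar supports, nor Question~\ref{q} beyond totally unimodular systems.

\bigskip

\noindent\textbf{Roadmap of the paper.} Section~\ref{sec:back} collects the results we quote. Section~\ref{sec:root} shows that a root projection is a flow problem on a graph, with further systems attached along at most three vertices each. Section~\ref{sec:fibers} proves an inequality for fibers that controls the attached systems. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:all} treats general convex combinations.

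\section{Background}\label{sec:back}

Write $Q_n=\{\alpha\in\Z^n\colon\sum_i\alpha_i=0\}$, and let $\Phi_n=\{e_i-e_j\colon i\ne j\}$ be its set of \textbf{roots}. A \textbf{weight} is a function $w\colon\Z\to\R_{\ge0}$, supported on a finite interval, with $w(t)^2\ge w(t-1)w(t+1)$ for all $t$.

\subsection*{Lorentzian polynomials and volume polynomials}
A set $J\subset\Z^n$ is \textbf{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ lie in $J$. Let $f=\sum c_\alpha\x^\alpha$ be a homogeneous polynomial with nonnegative coefficients. Then $N(f)$ is \textbf{Lorentzian} if the support of $f$ is M-convex and each matrix $(c_{\beta+e_i+e_j})_{i,j}$, $\beta\in\N^n$, has at most one positive eigenvalue \cite[Theorem 2.25]{BH}.

Fix an algebraically closed field. Following \cite{GHMSW}, a \textbf{volume polynomial} is a limit of nonnegative multiples of polynomials $\int_Y(\sum_ix_iD_i)^d$, where the $D_i$ are semiample divisors on a $d$-dimensional projective variety $Y$.

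\begin{theorem}[{\cite[Section 1, Corollaries 1.4 and 2.6]{GHMSW}, \cite[Theorem 4.6]{BH}}]\label{thm:closure}\leavevmode
\begin{enumerate}
\item For convex bodies $C_1,\dots,C_n$, the polynomial $\vol(\sum_ix_iC_i)$ is a volume polynomial. Every volume polynomial is Lorentzian.
\item Volume polynomials are preserved by $\partial/\partial x_i$ and by setting $x_i=0$.
\item If $N(f)$ and $N(g)$ are volume polynomials, then so is $N(fg)$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) also hold for Lorentzian polynomials \cite{BH}. For a Laurent polynomial $f$, they show that either property of $N(\x^\delta f)$ is independent of $\delta$, as long as $\x^\delta f$ is a polynomial. We then attribute the property to $N(f)$. With this convention, both properties are preserved by multiplying Laurent polynomials and by extracting the coefficient of a power of one variable.

We also use the network parametrization of the positive Dressian, stated with maxima in place of minima. Juxtaposition denotes union.

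\begin{theorem}[Speyer--Williams \cite{SW05,SW21}]\label{thm:SW}
Let $p$ be a real function on the $d$-subsets of $[M]$, where $2\le d\le M-2$. Suppose that
\begin{equation}\label{eq:plucker}
p(Ss_1s_3)+p(Ss_2s_4)=\max\{p(Ss_1s_2)+p(Ss_3s_4),\ p(Ss_1s_4)+p(Ss_2s_3)\}
\end{equation}
whenever $|S|=d-2$ and $s_1<s_2<s_3<s_4$ lie outside $S$. Then there is a simple acyclic digraph with real edge weights, $d$ sources and distinct vertices $t_1,\dots,t_M$, such that $p(I)$ is the maximum weight of $d$ vertex-disjoint paths from the sources to $\{t_s\colon s\in I\}$.
\end{theorem}

The digraph is the web diagram of \cite{SW05}, with a pendant edge at each boundary vertex to account for the lineality space.

\subsection*{Unimodular families}
Let $\Gamma$ be a lattice, and write $\langle F\rangle$ for the subgroup generated by $F$. A finite family $X$ in $\Gamma$ is \textbf{unimodular} if $\Gamma/\langle F\rangle$ is torsion-free for every subfamily $F$. Equivalently, $\langle F\rangle=\Gamma\cap\spn F$ for every $F$. The following facts are standard; see \cite[Chapters 19--21]{Sch} and \cite{Oxl}.

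\begin{enumerate}
\item[(U1)] The columns of a totally unimodular matrix form a unimodular family. Conversely, the coordinates of a unimodular family, in a basis chosen from the family, form a totally unimodular matrix. So its matroid is regular, and the polytopes \eqref{eq:P} that it defines have integral vertices.
\item[(U2)] Nonzero members of a unimodular family are primitive, and nonproportional members are distinct modulo $2\Gamma$. So a subspace of dimension $d$ contains at most $2^d-1$ pairs $\pm a$ of nonzero members.
\item[(U3)] If a unimodular family generates $\Gamma$ and its matroid is graphic, then some isomorphism $\Gamma\to Q_m$ sends its nonzero members to roots. This is Camion's theorem that totally unimodular signings are unique up to signs of rows and columns.
\item[(U4)] An integer vector in the kernel of a totally unimodular matrix is a sum of circuits whose supports lie in its support.
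\end{enumerate}

\begin{theorem}[Seymour \cite{Sey80}; see {\cite[Chapter 13]{Oxl}}]\label{thm:seymour}
Let a regular matroid with rank function $r$ be neither graphic, nor cographic, nor $R_{10}$. Then its ground set has a partition $E_1\sqcup E_2$ such that $\lambda=r(E_1)+r(E_2)-r(E_1\cup E_2)$ is at most $2$ and $|E_1|,|E_2|\ge2^\lambda$.
\end{theorem}

\section{Root projections of unimodular polytopes}\label{sec:root}

In this section we encode a root projection as a unimodular family containing $\Phi_n$ (Proposition~\ref{prop:encode}), and then decompose such families (Proposition~\ref{prop:structure}). We start with examples.

\begin{example}\label{ex:flow}
Let $A$ be the incidence matrix of a loopless digraph and let $v$ be a vertex. Let $\pi$ record the flow into $v$ along each edge at $v$, counting outgoing flow as negative. Circuits are cycles of the underlying graph, and a cycle either avoids $v$ or enters and leaves it once. So $\pi$ is a root projection. It remains one if some of its coordinates are added together. Taking $v$ to be the sink gives the two projections of \cite{MS}.
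\end{example}

\begin{example}\label{ex:poset}
A \textbf{tension} on a connected digraph is the vector $dh$ of differences, along the edges, of an integer function $h$ on the vertices. The tensions form the integer kernel of a totally unimodular matrix, and each circuit is $dh$ for a $0/1$ function $h$. For any three vertices, the map
\[
dh\mapsto\bigl(h(v_2)-h(v_1),\ h(v_3)-h(v_2),\ h(v_1)-h(v_3)\bigr)
\]
is therefore a root projection. Now take any finite poset with two elements $p\le q$, and adjoin a bottom element $v_1$ and a top element, with values fixed at $0$ and $m$. By Theorem~\ref{thm:main}, the sum
\[
\sum_f x_1^{f(p)}x_2^{f(q)-f(p)}x_3^{m-f(q)}
\]
over order-preserving maps $f$ to $\{0,\dots,m\}$ normalizes to a volume polynomial. The underlying matroid is not graphic when the digraph is nonplanar.
\end{example}

\begin{example}\label{ex:cross}
Consider the poset with relations $p_1<p_2<p_3$, $q<p_2$ and $p_1<q'<p_3$, and its order-preserving maps $f$ to $\{0,1,2\}$. Project $f$ to the vector $\alpha\in\N^4$ of gaps in $0\le f(p_1)\le f(p_2)\le f(p_3)\le2$. The coefficient of $\x^\alpha$ is $(1+\alpha_1+\alpha_2)(1+\alpha_2+\alpha_3)$, so the support is a full discrete simplex, which is M-convex. But the Hessian of the normalization is, up to reordering, the Kronecker square of $\left(\begin{smallmatrix}1&2\\2&3\end{smallmatrix}\right)$. It has two positive eigenvalues.
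\end{example}

\begin{lemma}\label{lem:extend}
Let $R\subseteq\Gamma$ be a subgroup with $\Gamma/R$ torsion-free, and let $T$ be a unimodular family in $R$. Let $X$ be a family in $\Gamma$ whose image in $\Gamma/R$ is unimodular. Suppose that $\langle F\rangle\cap R$ is generated by a subset of $T$ for every $F\subseteq X$. Then $X\cup T$ is unimodular.
\end{lemma}

\begin{proof}
For $F\subseteq X$ and $F_0\subseteq T$ there is an exact sequence
\[
0\to R/\bigl((\langle F\rangle\cap R)+\langle F_0\rangle\bigr)\to\Gamma/\langle F\cup F_0\rangle\to\Gamma/(R+\langle F\rangle)\to0.
\]
The outer groups are torsion-free, hence so is the middle one.
\end{proof}

\begin{proposition}\label{prop:encode}
Let $\pi\colon\Z^E\to\Z^n$ be a root projection for $A$. Let $a_e$, $e\in E$, be the columns of $\binom A\pi$, and let $\Gamma$ be the lattice generated by them and by $0\oplus Q_n$, which we identify with $Q_n$. Then $(a_e)_{e\in E}\cup\Phi_n$ is unimodular in $\Gamma$.
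\end{proposition}

\begin{proof}
For $F\subseteq E$, fact (U4) shows that $\pi(\ker A\cap\Z^F)$ is generated by roots. In particular $\pi(\ker A\cap\Z^E)\subseteq Q_n$. Hence $\Gamma/Q_n\cong A\Z^E$, and the images of the $a_e$ are the columns of $A$. Also $\langle a_e\colon e\in F\rangle\cap Q_n=\pi(\ker A\cap\Z^F)$. Apply Lemma~\ref{lem:extend} with $R=Q_n$ and $T=\Phi_n$.
\end{proof}

By (U2), the nonzero members of this family lie in an inclusion-maximal unimodular subset of $\Gamma\setminus\{0\}$. Fix such a set $\Omega$. It generates $\Gamma$, contains $\Phi_n$, and satisfies $\Omega=-\Omega$.

\begin{definition}
A \textbf{flat} is a subspace of $\Gamma\otimes\R$ spanned by elements of $\Omega$. A flat $U$ is \textbf{small} if $d=\dim U\le2$ and $U$ contains $2^d-1$ pairs $\pm a$ from $\Omega$. In that case $\Omega\cap U$ is a copy of $\Phi_{d+1}$ that generates $\Gamma\cap U$.
\end{definition}

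The next statement is similar in spirit to Seymour's description of the triples that lie in no circuit of a binary matroid \cite{Sey86}.

\begin{proposition}\label{prop:structure}
If $n\ge5$, there are flats $W,V_1,\dots,V_k$ such that:
\begin{enumerate}
\item[(a)] $\Phi_n\subseteq W$ and $\Omega\subseteq W\cup V_1\cup\dots\cup V_k$;
\item[(b)] if $v_j\in V_j$ and $v_1+\dots+v_k\in W$, then every $v_j$ lies in $W$;
\item[(c)] each $U_j=V_j\cap W$ is a small flat;
\item[(d)] the matroid of $\Omega\cap W$ is graphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Conditions (a)--(c) hold for $W=\Gamma\otimes\R$ and $k=0$. Choose flats satisfying (a)--(c) with $\dim W$ minimal, and suppose that (d) fails.

\smallskip
\emph{Step 1: splitting $W$.} Call two flats $W',W''\subsetneq W$ a \emph{split} if they cover $\Omega\cap W$. The simple matroid of $\Omega\cap W$ contains the cycle matroid of $K_5$, so it is neither cographic nor $R_{10}$. Take the spans of the two parts in Theorem~\ref{thm:seymour}. They meet in dimension $\lambda\le2$, and by (U2) neither part lies in the intersection. So they form a split. Choose a split for which $U=W'\cap W''$ has least dimension. Then $\dim U\le 2$, and both $W'$ and $W''$ contain $U$ properly.

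A graph or its complement is connected, so every copy of a root system $\Phi_s$ in $\Omega\cap W$ lies entirely in $W'$ or entirely in $W''$. We may thus assume $\Phi_n\subseteq W'$. Likewise $U_j\subseteq W''$ for all $j$ in $J=\{j\colon U_j\not\subseteq W'\}$. Put
\[
V'=W'+\sum_{j\notin J}V_j,\qquad V''=W''+\sum_{j\in J}V_j.
\]
These flats cover $\Omega$, and (b) gives $V'\cap V''=U$.

Consider the flats $W'$, $V''$ and $V_j$ for $j\notin J$, with $W'$ in the role of $W$. They satisfy (a). They also satisfy (b): if $v''+\sum_{j\notin J}v_j\in W'$, then $v''\in V'\cap V''\subseteq W'$, and then each $v_j$ lies in $U_j\subseteq W'$. Finally $V''\cap W'=U$, and $V_j\cap W'=U_j$ for $j\notin J$. So we contradict the minimality of $\dim W$ once we show that $U$ is a small flat.

\smallskip
\emph{Step 2: lines in $U$.} Let $R=\Gamma\cap U$. If $\dim U\le1$, let $T$ be the set of primitive vectors of $R$ and go to Step 3. Suppose $\dim U=2$. Let $\mathcal L'$ be the set of lines of the form $U\cap\spn F'$ with $F'\subseteq\Omega\cap V'$, and define $\mathcal L''$ in the same way from $V''$.

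We claim that $|\mathcal L'|\ge3$. Put $Y=\Omega\cap W'$. Choose $B\subseteq Y$ mapping to a basis of $W'/U$, and extend it by $y_1,y_2\in Y$ to a basis of $W'$. The sets $B\cup\{y_1\}$ and $B\cup\{y_2\}$ give distinct lines $\R u_1,\R u_2\in\mathcal L'$.

Suppose that $u_1$ and $u_2$ lie in different components of the matroid of $Y\sqcup\{u_1,u_2\}$. Then $W'=W_1\oplus W_2$ with $u_i\in W_i$ and $Y\subseteq W_1\cup W_2$. The $W_i$ are flats because $Y$ spans $W'$, and we may assume $\dim W_1\ge2$. Then $W_1$ and $W_2+W''$ form a split with intersection $\R u_1$, contrary to the choice of $U$.

Hence some matroid circuit $C$ contains both $u_1$ and $u_2$. The span of $C\setminus\{u_1,u_2\}$ contains a vector $c_1u_1+c_2u_2$ with $c_1c_2\ne0$, and it does not contain $u_1$. This gives a third line and proves the claim. By symmetry $|\mathcal L''|\ge3$.

Call two lines of $U$ \emph{adjacent} if their primitive vectors form a basis of $R$. Let $\ell'=U\cap\spn F'$ and $\ell''=U\cap\spn F''$ be distinct lines from $\mathcal L'$ and $\mathcal L''$. By unimodularity $R\subseteq\langle F'\cup F''\rangle$. Since $V'\cap V''=U$, we have
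\begin{equation}\label{eq:trace}
\langle F'\cup F''\rangle\cap R=(\langle F'\rangle\cap R)+(\langle F''\rangle\cap R).
\end{equation}
So $\ell'$ and $\ell''$ are adjacent.

If two lines of $\mathcal L'$ were not adjacent, then every line of $\mathcal L''$ would be adjacent to both. This is impossible, because two equations $\det(u,v_1)=\pm1$, $\det(u,v_2)=\pm1$ with independent $v_1,v_2$ allow at most two lines $\R u$. The same holds with $\mathcal L'$ and $\mathcal L''$ exchanged. Thus the lines of $\mathcal L'\cup\mathcal L''$ are pairwise adjacent, and reduction modulo $2$ shows that there are exactly three. Let $T$ be the set of their six primitive vectors.

\smallskip
\emph{Step 3: $U$ is small.} We apply Lemma~\ref{lem:extend} to $X=\Omega$ and the unimodular set $T\subseteq R$. Write $F\subseteq\Omega$ as $F'\cup F''$ with $F'\subseteq V'$ and $F''\subseteq V''$. Identity \eqref{eq:trace} holds for all such $F',F''$, and each summand in it is $0$, $R$, or generated by an element of $T$.

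Next put $\Gamma'=\langle\Omega\cap V'\rangle$ and $\Gamma''=\langle\Omega\cap V''\rangle$. Then $\Gamma'+\Gamma''=\Gamma$ and $\Gamma'\cap\Gamma''=R$, so
\[
\Gamma/(R+\langle F\rangle)\cong\Gamma/(\langle F'\rangle+\Gamma'')\ \oplus\ \Gamma/(\Gamma'+\langle F''\rangle).
\]
This group is torsion-free because $\Omega$ is unimodular. Hence $\Omega\cup T$ is unimodular, and $T\subseteq\Omega$ by maximality. So $U$ is a small flat.
\end{proof}

\section{The fibers of a unimodular family}\label{sec:fibers}

Let $X=(a_e)_{e\in E}$ be a family in $\Gamma$, and write $Xy=\sum_ey_ea_e$. Given weights $w_e$, define the \textbf{partition function}
\[
K(\gamma)=\sum_{y\in\Z^E,\ Xy=\gamma}\ \prod_{e\in E}w_e(y_e),\qquad\gamma\in\Gamma.
\]

\begin{proposition}\label{prop:fiber}
Let $X\cup\{r\}$ be unimodular, where $r=0$ is allowed. If $\alpha,\beta,\gamma,\delta\in\Gamma$ satisfy $\alpha+\beta=\gamma+\delta$ and $\gamma-\delta=r$, then
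\[
K(\alpha)K(\beta)\le K(\gamma)K(\delta).
\]
\end{proposition}

The case $r=0$ is essentially \cite[Theorem 3.1]{LMYb}. The induction below is theirs, and they trace it to Csikv\'ari and Imolay \cite[Section 5]{CI}. We observe that it also works off center by $r/2$.

For $z\in\N^E$, let $B_z(\alpha)$ be the number of $y\in\Z^E$ with $0\le y\le z$ and $Xy=\alpha$.

\begin{lemma}\label{lem:center}
Let $X\cup\{r\}$ be unimodular, and suppose $Xz+r=2\gamma$ with $\gamma\in\Gamma$. Then $B_z(\alpha)\le B_z(\gamma)$ for all $\alpha\in\Gamma$.
\end{lemma}

\begin{proof}
The polytope $\{(y,t)\colon 0\le y\le z,\ 0\le t\le1,\ Xy+tr=\gamma\}$ contains $(z/2,1/2)$. By (U1) it contains a lattice point $(y,t)$. If $t=0$ then $Xy=\gamma$, and if $t=1$ then $X(z-y)=\gamma$. So $B_z(\gamma)\ge1$.

We induct on $\sum_ez_e$. Encoding a pair $(y,y')$ by $v=y-y'$ and $\min(y,y')$ gives
\[
B_z(\alpha)^2=\sum_{v\colon Xv=0,\ |v|\le z}B_{z-|v|}(\alpha-Xv^+),
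\]
where $|v|$ and $v^+=\max(v,0)$ are taken coordinatewise. Since $Xv=0$, we have $X(z-|v|)+r=2(\gamma-Xv^+)$. By induction, each term with $v\ne0$ is at most the corresponding term for $\gamma$. The term $v=0$ is $B_z(\alpha)$. Therefore
\[
B_z(\alpha)^2-B_z(\alpha)\le B_z(\gamma)^2-B_z(\gamma).
\]
As $B_z(\gamma)\ge1$, this forces $B_z(\alpha)\le B_z(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fiber}]
Grouping pairs of points by their sum $s$ gives
\[
K(\alpha)K(\beta)=\sum_{s\colon Xs=\alpha+\beta}\ \sum_{y\colon Xy=\alpha}\ \prod_ew_e(y_e)w_e(s_e-y_e).
\]
The function $t\mapsto w_e(t)w_e(s_e-t)$ is a weight symmetric about $s_e/2$. So it is a nonnegative combination of indicators of intervals $[l_e,s_e-l_e]$. The inner sum is therefore $\sum_lc_{s,l}B_{s-2l}(\alpha-Xl)$, with coefficients $c_{s,l}\ge0$ that do not depend on $\alpha$. Since $X(s-2l)+r=2(\gamma-Xl)$, Lemma~\ref{lem:center} shows that replacing $\alpha$ by $\gamma$ does not decrease the inner sum. After this replacement the total is $K(\gamma)K(\delta)$.
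\end{proof}

\section{Normalized root projections are volume polynomials}\label{sec:main}

For an integral vector $b$ and weights $w=(w_e)_{e\in E}$, put
\[
\sigma^\pi_{b,w}(\x)=\sum_{y\in\Z^E,\ Ay=b}\Bigl(\prod_ew_e(y_e)\Bigr)\x^{\pi y}.
\]
When $w_e$ is the indicator of $[l_e,u_e]$, this is $\sigma_P^\pi$ for the polytope \eqref{eq:P}.

\begin{theorem}\label{thm:main}
Let $A$ be a totally unimodular matrix with column set $E$, and let $\pi\colon\Z^E\to\Z^n$ be linear. The following are equivalent:
\begin{enumerate}
\item $\pi$ is a root projection;
\item $\pi(P\cap\Z^E)$ is M-convex for every polytope \eqref{eq:P};
\item $N(\sigma_P^\pi)$ is Lorentzian for every polytope \eqref{eq:P};
\item $N(\sigma^\pi_{b,w})$ is a volume polynomial for all integral $b$ and all weights $w$.
\end{enumerate}
\end{theorem}

Propositions~\ref{prop:encode} and~\ref{prop:fiber} already give the following inequalities.

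\begin{corollary}\label{cor:rhombus}
Let $\pi$ be a root projection and $\sigma^\pi_{b,w}=\sum c_\alpha\x^\alpha$. Then $c_\alpha c_\beta\le c_\gamma c_\delta$ whenever $\alpha+\beta=\gamma+\delta$ and $\gamma-\delta\in\Phi_n\cup\{0\}$. In particular the \textbf{rhombus inequalities} hold:
\begin{equation}\label{eq:rhombus}
c_{\beta+2e_i}\,c_{\beta+e_j+e_l}\le c_{\beta+e_i+e_j}\,c_{\beta+e_i+e_l}\qquad\text{for all }\beta,i,j,l.
\end{equation}
\end{corollary}

The volume polynomial $(x_1+x_2)(x_1+x_3)=N(2x_1^2+x_1x_2+x_1x_3+x_2x_3)$ violates \eqref{eq:rhombus}. So not every volume polynomial comes from a root projection.

To prove the theorem, we show that in three variables \eqref{eq:rhombus} is enough to produce a volume polynomial. We use simplices with edges on the coordinate axes, as in Shephard's construction for two bodies \cite{She}.

\begin{lemma}\label{lem:simplices}
For a nonnegative $D\times D$ matrix $(\lambda_{vi})$, let $C_i=\conv(0,\lambda_{1i}e_1,\dots,\lambda_{Di}e_D)$. Then the mixed volume satisfies
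\[
D!\,V(C_1,\dots,C_D)=\max_{\tau\in S_D}\prod_i\lambda_{\tau(i)i}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that all entries are positive. Each $C_i$ contains the segment $[0,\lambda_{\tau(i)i}e_{\tau(i)}]$, so monotonicity of mixed volumes gives ``$\ge$''. By duality for the assignment problem, there are positive $s_v,t_i$ with $\lambda_{vi}\le s_vt_i$ such that $\prod_vs_v\prod_it_i$ equals the maximum. Then $C_i\subseteq t_i\conv(0,s_1e_1,\dots,s_De_D)$, and monotonicity gives ``$\le$''.
\end{proof}

\begin{lemma}\label{lem:ternary}
Let $k\le3$. Let $c_\alpha$, for $\alpha\in\N^k$ of degree $d$, be positive numbers satisfying \eqref{eq:rhombus} for $\beta\in\N^k$. Then $\sum_\alpha c_\alpha\x^\alpha/\alpha!$ is a volume polynomial.
\end{lemma}

\begin{proof}
We may assume $k,d\ge2$. Divide $[kd]$ into consecutive blocks $I_1,\dots,I_k$ of size $d$. For a $d$-subset $I$, put $p(I)=\log c_\alpha$, where $\alpha_i=|I\cap I_i|$.

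Among $s_1<s_2<s_3<s_4$, two consecutive elements lie in the same block. Exchanging them shows that the left side of \eqref{eq:plucker} equals one of the two terms in the maximum. By \eqref{eq:rhombus} it is at least the other term. So Theorem~\ref{thm:SW} applies. Let $Z$ be the vertex set of the resulting digraph.

We define vectors in $\R^Z$. For $i\in[k]$, let $\lambda_i$ be the indicator of $\{t_s\colon s\in I_i\}$. For each vertex $z$ other than the $d$ sources, let $\lambda_z$ have entry $1$ at $z$, entry $e^\omega$ at $z'$ for each edge $z'\to z$ of weight $\omega$, and zeros elsewhere.

Form the square matrix whose columns are the $\lambda_z$, once each, and the $\lambda_i$, each $\alpha_i$ times. A permutation with nonzero product assigns each vertex to itself, to a successor, or to a column $\lambda_i$. Following successors from the sources gives $d$ disjoint paths, of which $\alpha_i$ end in $\{t_s\colon s\in I_i\}$. By acyclicity all other vertices are assigned to themselves. Every such path family arises, and the product is the exponential of its weight. So the maximal product is $c_\alpha$.

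Let $C_i$ and $C_z$ be the simplices that Lemma~\ref{lem:simplices} attaches to these vectors. By that lemma, the coefficient of $\prod_zy_z$ in $\vol(\sum_ix_iC_i+\sum_zy_zC_z)$ is $\sum_\alpha c_\alpha\x^\alpha/\alpha!$. Now use Theorem~\ref{thm:closure}(1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (4)$\Rightarrow$(3)$\Rightarrow$(2) are immediate. Assume (2), and let $C$ be a circuit. For $b=0$, $l=\min(C,0)$ and $u=\max(C,0)$, the lattice points of $P$ are $0$ and $C$. The set $\{0,\pi C\}$ is M-convex only if $\pi C$ is zero or a root. This proves (1).

Now assume (1). Appending zero rows to $\pi$, we may suppose $n\ge5$. We may also suppose that $b=Ay_0$ for some $y_0\in\Z^E$, since otherwise $\sigma^\pi_{b,w}=0$. Let $K$ be the partition function of the family $(a_e)$ of Proposition~\ref{prop:encode}, with weights $t\mapsto w_e(y_{0,e}+t)$. Then
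\begin{equation}\label{eq:sigmaK}
\sigma^\pi_{b,w}=\x^{\pi y_0}\sum_{\alpha\in Q_n}K(\alpha)\x^\alpha.
\end{equation}

Take $\Omega$ and $W,V_1,\dots,V_k$ as in Proposition~\ref{prop:structure}. Adding the small flat $\R a_e$ to the list of the $V_j$, for each $a_e\in W$, preserves (a)--(d). So we can partition $E=E_1\sqcup\dots\sqcup E_k$ with $a_e\in V_j$ for $e\in E_j$. Let $K_j$ be the partition function of $(a_e)_{e\in E_j}$. By (b), if $\sum_ey_ea_e\in W$, then each partial sum over $E_j$ lies in $U_j$. Hence the restriction of $K$ to $\Gamma\cap W$ is the convolution of the restrictions of the $K_j$ to $\Gamma\cap U_j$.

By (d) and (U3), there is an isomorphism $\theta\colon\Gamma\cap W\to Q_m$ sending $\Omega\cap W$ to roots. The roots $\theta(e_i-e_n)$, $i<n$, differ pairwise by roots. Viewed as directed edges, they therefore all have the same head or all have the same tail. After renumbering coordinates and possibly replacing $\theta$ by $-\theta$, the restriction of $\theta$ to $Q_n$ is the standard inclusion $Q_n\subseteq Q_m$. Thus the sum in \eqref{eq:sigmaK} is the constant term, in $x_{n+1},\dots,x_m$, of
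\[
f_1\cdots f_k,\qquad\text{where}\quad f_j=\sum_{\gamma\in\Gamma\cap U_j}K_j(\gamma)\x^{\theta\gamma}.
\]
By Theorem~\ref{thm:closure}, it remains to show that each $N(f_j)$ is a volume polynomial. We may assume $f_j\ne0$.

Since $U_j$ is small, $\theta(\Omega\cap U_j)$ is the set of all roots on some set of at most three coordinates. So $f_j$ is homogeneous and involves only these variables. Choose a translate $\Delta$ of a discrete simplex $\{\alpha\ge0\colon|\alpha|=d\}$ in these coordinates that contains the support of $f_j$.

Adjoin the vectors of $\Omega\cap U_j$ to $(a_e)_{e\in E_j}$, each with the weight $t\mapsto\varepsilon^{|t|}$ on $[-L,L]$. For a fixed large $L$, the new partition function is positive on $\theta^{-1}\Delta$, and it tends to $K_j$ as $\varepsilon\to0$. The enlarged family lies in $\Omega\cup\{0\}$. So Proposition~\ref{prop:fiber} applies with $r=0$ and with every $r\in\Omega\cap U_j$, and it gives \eqref{eq:rhombus} on $\Delta$. By Lemma~\ref{lem:ternary}, $N(f_j)$ is a limit of volume polynomials, hence a volume polynomial.
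\end{proof}

\begin{remark}
The implication (1)$\Rightarrow$(3) needs neither Theorem~\ref{thm:SW} nor \cite{GHMSW}. In Lemma~\ref{lem:ternary} with $k=3$, rescale the matrix $(c_{\beta+e_i+e_j})$ so that its off-diagonal entries are $1$. By \eqref{eq:rhombus} its diagonal entries are then at most $1$, so it has at most one positive eigenvalue. For $k=2$ its determinant is nonpositive. The rest of the proof uses only closure properties that Lorentzian polynomials share.
\end{remark}

\section{On log-concavity in all directions}\label{sec:all}

Proposition~\ref{prop:fiber} with $r=0$ says that $K$ is log-concave on lines. The strongest form of log-concavity would be
\begin{equation}\label{eq:full}
K(b)\ge\prod_iK(b_i)^{\mu_i}\qquad\text{whenever }b=\sum_i\mu_ib_i\text{ is a convex combination of lattice points}
\end{equation}
and $b$ is itself a lattice point. Barvinok \cite[(2.3)]{Bar} asked whether this holds for weighted contingency tables. Leake and Mohammadi Yekta \cite[Question 1.6]{LMYb} asked whether it holds for $K(b)=\#\{y\in\N^E\colon Ay=b\}$ with $A$ unimodular.

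\begin{theorem}\label{thm:counter}
There are a totally unimodular matrix $A$ with finite fibers $\{y\in\N^E\colon Ay=b\}$, and integral vectors with $b_1+b_2+b_3=3b$, whose fiber sizes satisfy
\[
K(b)^3<K(b_1)K(b_2)K(b_3).
\]
\end{theorem}

\begin{proof}
Take nonnegative variables $s_j,y_j^k,z_j^k$ for $j\in[3]$ and $k\in[M]$. Let $A$ be the matrix of the system consisting of $s_1+s_2+s_3=t$ and, for each $k$,
\[
y_1^k+y_2^k+y_3^k=r,\qquad s_j+y_j^k+z_j^k=1\quad(j=1,2),\qquad z_3^k-s_1-s_2-y_1^k-y_2^k=1-r-t.
\]
All fibers of $A$ are finite. The columns of $s_3$, $y_3^k$ and $z_j^k$ form an identity matrix. On the other columns the rows are, up to sign,
\[
s_1+s_2,\qquad y_1^k+y_2^k,\qquad s_1+y_1^k,\qquad s_2+y_2^k,\qquad s_1+s_2+y_1^k+y_2^k.
\]
By the criterion of Ghouila-Houri \cite[Theorem 19.3]{Sch}, total unimodularity follows if every subset of these columns can be signed so that all row sums lie in $\{0,\pm1\}$. Give $s_1,y_2^k$ the sign $+$ and $s_2,y_1^k$ the sign $-$. This fails for an index $k$ only if the chosen columns among $s_1,s_2,y_1^k,y_2^k$ are exactly $s_1,y_2^k$ or exactly $s_2,y_1^k$. In those cases reverse the sign of the chosen $y$-column. So $A$ is totally unimodular.

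Given the other equations, the last one is equivalent to $s_3+y_3^k+z_3^k=1$. A solution is thus a $t$-subset of $[3]$ together with $M$ independently chosen $r$-subsets of its complement. The number of solutions is
\[
\binom3t\binom{3-t}{r}^M.
\]
The right-hand side of the system is an affine function of $(t,r)$, and $(1,1)$ is the average of $(3,0)$, $(0,1)$ and $(0,2)$. The four counts are $3\cdot2^M$, $1$, $3^M$ and $3^M$. For $M=28$ the inequality $(3\cdot2^M)^3<3^{2M}$ reads $2^{84}<3^{53}$, which holds since $53\log_23=84.003\ldots$.
\end{proof}

In the other direction, \eqref{eq:full} does hold for the systems of Example~\ref{ex:poset}.

\begin{theorem}\label{thm:planar}
Let $A$ be a totally unimodular matrix whose integer kernel is the lattice of tensions of a connected digraph. Then the partition function of its columns satisfies \eqref{eq:full} for all weights.
\end{theorem}

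The integer circulations of a planar digraph are the tensions of its dual. So the theorem applies to flows on planar graphs. In particular, Barvinok's inequality holds whenever the bipartite graph of cells with nonzero weight is planar.

We need a discrete Pr\'ekopa--Leindler inequality for $p$ functions. The case $p=2$ is due to Klartag and Lehec \cite{KL}, and we adapt the transport proof of that case by Gozlan, Roberto, Samson and Tetali \cite{GRST}. Floors and the addition of scalars are taken coordinatewise.

\begin{lemma}\label{lem:PL}
Let $f_1,\dots,f_p,g_0,\dots,g_{p-1}\colon\Z^d\to\R_{\ge0}$ be finitely supported. Suppose that
\[
\prod_{i=1}^pf_i(h_i)\le\prod_{j=0}^{p-1}g_j\Bigl(\Bigl\lfloor\frac{h_1+\dots+h_p+j}{p}\Bigr\rfloor\Bigr)\qquad\text{for all }h_1,\dots,h_p\in\Z^d.
\]
Then $\prod_i\|f_i\|_1\le\prod_j\|g_j\|_1$.
\end{lemma}

\begin{proof}
By summing over one coordinate at a time, it suffices to treat $d=1$. We may assume that the $f_i$ are nonzero and supported in $\{0,\dots,L\}$. Realize random variables $X_i$, with laws proportional to $f_i$, as nondecreasing functions of one uniform variable. Put $S=\sum_iX_i$ and $Y_j=\lfloor(S+j)/p\rfloor$.

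Let $t_1\le\dots\le t_{pL}$ be the numbers $\Pr(X_i<k)$ for $i\in[p]$ and $k\in[L]$. Set $t_s=0$ for $s\le0$ and $t_s=1$ for $s>pL$. Then $\Pr(S<s)=t_s$. Writing $H$ for entropy and $\eta(x)=-x\log x$, we get
\[
\sum_jH(Y_j)=\sum_{s=1-p}^{pL}\eta(t_{s+p}-t_s).
\]
The sum $\sum_iH(X_i)$ is also a sum of $\eta$ over lengths of intervals. These intervals have the same multiset of left endpoints and the same multiset of right endpoints as above, possibly matched differently. Since $\eta$ is concave, exchanging the right endpoints of two nested intervals does not decrease the sum. Such exchanges lead to the monotone matching, so $\sum_iH(X_i)\le\sum_jH(Y_j)$. By the hypothesis and Jensen's inequality,
\[
\sum_i\log\|f_i\|_1=\sum_i\bigl(\mathbb E\log f_i(X_i)+H(X_i)\bigr)\le\sum_j\bigl(\mathbb E\log g_j(Y_j)+H(Y_j)\bigr)\le\sum_j\log\|g_j\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
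We may assume that all $K(b_i)$ are positive. The admissible vectors $\mu$ form a rational polytope, so it suffices to treat rational $\mu$. Repeating points, we may assume $pb=b_1+\dots+b_p$. Choose $c,c_1,\dots,c_{p-1}\in\Z^E$ with $Ac=b$ and $Ac_i=b_i$, and put $c_p=pc-\sum_{i<p}c_i$. For integer functions $h$ on the vertices that vanish at a fixed vertex, let
\[
f_i(h)=\prod_ew_e\bigl(c_{i,e}+(dh)_e\bigr),\qquad g(h)=\prod_ew_e\bigl(c_e+(dh)_e\bigr).
\]
Then $\|f_i\|_1=K(b_i)$ and $\|g\|_1=K(b)$.

Given $h_1,\dots,h_p$ with sum $S$, put $h_j'=\lfloor(S+j)/p\rfloor$ for $0\le j<p$. Then $\sum_jh_j'=S$, and each $(dh_j')_e$ is the floor or the ceiling of $(dS)_e/p$. So the $p$ numbers $c_e+(dh_j')_e$ differ by at most one, and they have the same sum as the $p$ numbers $c_{i,e}+(dh_i)_e$. Log-concavity of the $w_e$ gives $\prod_if_i(h_i)\le\prod_jg(h_j')$. Now apply Lemma~\ref{lem:PL} with all $g_j=g$.
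\end{proof}

Theorems~\ref{thm:counter} and~\ref{thm:planar} leave open the case with which Barvinok began: \emph{does \eqref{eq:full} hold for flows on nonplanar graphs?} By Theorem~\ref{thm:counter}, a proof would have to use more than total unimodularity.

\end{document}
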